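# Accuracy of the Sawtooth Trace Formula up to and beyond the Log Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error of the Gutzwiller sum for every power $T$ of the quantum sawtooth map, with kick strength $K>0$, stretching factor $\lambda$ and dimension $N$. An exact finite sum over periodic and diffractive rays shows that the error at any fixed time is $O(N^{-1/2})$, with no logarithms. For almost every $K$ the error is at most $Ce^{\epsilon T}\lambda^{T/2}N^{-1/2}$ at all times, and the rate $\lambda^{T/2}$ is optimal. The formula therefore holds up to the log time. For almost every $K$ and a set of $N$ of density one, it holds without any correction terms up to $5/4$ of the log time.

## 1 Introduction

The Gutzwiller formula [2] replaces the trace of a quantum propagator by a sum over periodic orbits. A chaotic map has about $\lambda^T$ orbits of period $T$, so small errors in the separate terms may add up to a large one. The natural threshold is the log time $T_E=\log N/\log\lambda$, where $N$ is the inverse Planck constant. Numerical work has long suggested that semiclassical sums survive past it [3].

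For smooth systems there are theorems. Faure [4] reached any multiple of $T_E$ for smooth Anosov maps of the torus by including enough corrections in $\hbar$. Faure and Tsujii [5] obtained a formula for all large times for a quantum operator defined from the classical dynamics, and Moy [6] recently treated long times near Anosov energy levels. Singular potentials have been treated at bounded times [7].

Much less is known for discontinuous maps. The traces of the baker's map contain $\log N$ terms, caused by a fixed point on the discontinuity [8]. The sawtooth map [9] also has such a fixed point, but Lakshminarayan [1] showed that its time one trace has no logarithm. He observed numerically an error $C(K)N^{-1/2}$, found that chaos can improve the accuracy, and left the higher traces open. Sano [10] discussed boundary contributions and action statistics for this map (we cite the first of these papers from memory), and Egorov estimates were proved in [11]. We have found no rigorous estimate of the higher traces in the literature.

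Here we treat all the traces. Section 2 gives the leading error at any fixed time. Section 3 finds its rate of growth and reaches the log time. Section 4 passes the log time by showing that the actions of diffractive rays do not cluster. The Appendix derives the exact formula on which these results rest.

Several ingredients are borrowed: the linear code of Percival and Vivaldi [12], diffractive orbits [13], Mordell's integral [14], the cone decomposition of Agapito and Godinho [15], and the double large sieve [19]. Decompositions of multiple error functions similar to ours appear in [16]. Counting words through local complexity [17] and averaging a parameter by transversality [18] are also established ideas.

## 2 The Error at a Fixed Time

The map is $q_{j+1}=q_j+p_j$, $p_{j+1}=p_j+Kq_{j+1}$ modulo one, with $0\le q<1$ and $K>0$. Define $\lambda>1$ by $\lambda+\lambda^{-1}=K+2$. Throughout, $N$ is even, and the unitary propagator is that of [1]:

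$$U_{nm}=(iN)^{-1/2}\exp\big(i\pi Km^2/N+i\pi(n-m)^2/N\big),\qquad 0\le n,m<N. \tag{1}$$

Write $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to the integers. With indices modulo $T$, put

$$(Ax)_j=(K+2)x_j-x_{j-1}-x_{j+1}.$$

This matrix is positive definite, $\det A=\lambda^T+\lambda^{-T}-2$, and

$$\operatorname{Tr}U^T=(iN)^{-T/2}\sum_{z\in\{0,1/N,\dots,1-1/N\}^T}e\big(\tfrac N2\,z\cdot Az\big). \tag{2}$$

A *ray* is a point $x\in[0,1]^T$ such that $(Ax)_j$ is an integer whenever $0<x_j<1$. Such times $j$ are *free*. The other times are *contacts*, and they form a set $P$. There are finitely many rays.

At a contact put $w_j=(Ax)_j$, with $\sigma_j=1$ if $x_j=0$ and $\sigma_j=-1$ if $x_j=1$. Modulo one, $w_j$ is the mismatch of momentum there. The action is

$$S(x)=\tfrac12x\cdot Ax-\sum_{j\notin P}(Ax)_jx_j. \tag{3}$$

A ray is *periodic* if all its $w_j$ are integers, and *diffractive* otherwise. The semiclassical trace and its error are

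$$G_T=\sum_{x\ \rm periodic}a_\infty(x)\,e(NS(x)),\qquad E_T(N)=\operatorname{Tr}U^T-G_T, \tag{4}$$

where $a_\infty(x)$ is the integral of $e^{-\pi\xi\cdot A\xi}$ over the cone $\{\xi\in\mathbb R^T:\sigma_j\xi_j>0\text{ for }j\in P\}$.

An orbit that avoids the discontinuity thus has the usual Gutzwiller amplitude $(\det A)^{-1/2}$. An orbit on the discontinuity has a fraction of it. For the origin this fraction is $\frac12$ at $T=1$, as in [1], and $\frac14+\frac1{2\pi}\arcsin\frac2{K+2}$ at $T=2$.

Choose $t_j\in[0,1]$ congruent to $w_j$ modulo one, taking $t_j=x_j$ when $w_j$ is an integer. Put $\alpha=\pi\sqrt{2N}(i-1)$ and $b=\frac12(iN)^{-1/2}(1,\dots,1)$.

**Theorem 1.** *For all $K>0$, $T\ge1$ and even $N$,*

$$\operatorname{Tr}U^T=\sum_{\rm rays}a_N(x)\,e(NS(x)),\qquad a_N(x)=\int_{\mathbb R^T}e^{-\pi(\xi-b)\cdot A(\xi-b)}\prod_{j\in P}\sigma_jH_{t_j}(\xi_j)\,d\xi, \tag{5}$$

*where $H_t(\xi)=e^{t(\alpha\xi-i\pi)}/(1+e^{\alpha\xi})$.*

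The proof is in the Appendix. A ray without contacts has $a_N=a_\infty$ exactly. To bound the other amplitudes, expand

$$H_t(\xi)=\sum_{n\ge0}e^{(t+n)(\alpha\xi-i\pi)}\quad(\xi>0),\qquad H_t(\xi)=-\sum_{n\ge1}e^{(t-n)(\alpha\xi-i\pi)}\quad(\xi<0). \tag{6}$$

Let $H^0_t$ be a single term with $t\pm n$ nearest to zero, extended by zero to the other half line. Let $H^1_t$ be the remainder. Since $|1+e^{-s+is}|\ge3/4$ for $s\ge0$,

$$|H_t^0|\le1,\qquad \int|H^0_t|\le \frac1{\sqrt N\|t\|},\qquad \int|H^1_t|\le\frac2{\sqrt N}.$$

The modulus of the Gaussian in (5) is $e^{\pi KT/8N}$ times a translate of $e^{-\pi\xi\cdot A\xi}$. If $r$ variables are held fixed, the integral of this translate over the others is at most $(K+2)^{r/2}(\det A)^{-1/2}$, by the Hadamard–Fischer inequality.

Multiply out the product in (5). Bound each $H^1$ by its integral, and each $H^0$ by the better of its two bounds. With the notation $\beta_\delta(w)=\min(1,\delta/\|w\|)$, this gives

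$$|a_N(x)|\le\frac{e^{cT/\sqrt N}}{\sqrt{\det A}}\prod_{j\in P}\beta_{\delta}(w_j),\qquad \delta=\frac c{\sqrt N}, \tag{7}$$

where $c$ is locally bounded in $K$.

For a periodic ray, $\sigma_jH^0_{t_j}$ is the indicator of $\sigma_j\xi_j>0$. The derivative of the cone integral with respect to the shift $b$ is a sum of at most $T$ facet integrals. The same estimates therefore give

$$|a_N(x)-a_\infty(x)|\le \frac{cT}{\sqrt N}\,\frac{e^{cT/\sqrt N}}{\sqrt{\det A}}. \tag{8}$$

**Theorem 2.** *For every $K>0$ and fixed $T$, each $a_N(x)$ has an asymptotic expansion in integer powers of $N^{-1/2}$, and*

$$E_T(N)=\frac1{2\sqrt{iN}}\sum_{(x,j)}\sigma_j\,\rho_j(x)\,(1+i\cot\pi w_j)\,e(NS(x))+O(N^{-1}). \tag{9}$$

*The sum is over rays $x$ and contacts $j$ such that $w_l\in\mathbb Z$ at all the other contacts. The cotangent is read as zero at integers. The weight $\rho_j(x)>0$ is the integral of $e^{-\pi\xi\cdot A\xi}$ over the facet $\xi_j=0$ of the cone defining $a_\infty$.*

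*Proof.* If $w_j\notin\mathbb Z$, then $H_{t_j}$ is an exponentially decaying function of $\sqrt N\xi_j$. Its integral is $\frac12(iN)^{-1/2}(1+i\cot\pi w_j)$.

If $w_j\in\mathbb Z$, then $\sigma_jH_{t_j}$ is the indicator of $\sigma_j\xi_j>0$ plus an odd, exponentially decaying function of $\sqrt N\xi_j$.

Multiply out, and rescale each decaying variable by $N^{-1/2}$. Every term becomes a smooth function of $N^{-1/2}$, with one factor $N^{-1/2}$ for each decaying variable. At first order the odd parts integrate to zero. For a periodic ray the shift $b$ contributes $\frac12(iN)^{-1/2}\sigma_j\rho_j$ from each facet. ∎

No trace therefore contains a logarithm. At $T=1$ the only rays with a contact are $0$ and $1$, so

$$E_1(N)=\frac{1-(1+i\cot\pi K)e^{i\pi NK}}{2\sqrt{iN}}+O(N^{-1}). \tag{10}$$

This accounts for the numerical findings of [1]: the law $N^{-1/2}$, the finitely many classes for rational $K$, and the symmetry $K\to1-K$. The coefficient vanishes when $K=1/2$ and $4\mid N$, where the formula was shown there to be exact.

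## 3 Up to the Log Time

Put $d_n=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$. Let $m_T$ be the number of rays with $P=\{0\}$ and $x_0=0$.

**Theorem 3.** *(i) For almost every $K>0$ and every $\epsilon>0$ there is $C$ such that, for all $T\ge1$ and all even $N$,*

$$|E_T(N)|\le Ce^{\epsilon T}\lambda^{T/2}N^{-1/2}. \tag{11}$$

*(ii) For every transcendental $K>0$ and $T\ge2$,*

$$\limsup_{N\to\infty}\sqrt N\,|E_T(N)|\ge\frac{Tm_T}{2\sqrt{d_T}}. \tag{12}$$

*Moreover $m_T\ge\lfloor K\rfloor^{T-1}$ and $\limsup_T m_T^{1/T}\ge\lambda$. Hence $\lambda$ in (11) cannot be replaced by a smaller number.*

Thus, for almost every $K$ and every $\eta>0$, the error tends to zero uniformly for $T\le(1-\eta)T_E$. We need four lemmas.

An *arc* of length $n$ is a sequence with ends $x_0,x_n\in\{0,1\}$, and with $0<x_j<1$ and $k_j=(Ax)_j\in\mathbb Z$ in between. The letters $k_j$ form its *word*. A ray with contacts is a cyclic chain of arcs. We write $w(\gamma,\gamma')$ for the value of $w$ where the arc $\gamma$ meets the next arc $\gamma'$.

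Let $D$ be the tridiagonal matrix of size $n-1$ with diagonal $K+2$ and off-diagonal $-1$. Let $v$ be the word with $x_0$ added to its first letter and $x_n$ to its last. The interior points of the arc satisfy

$$x=D^{-1}v,\qquad \partial_Kx=-D^{-1}x,\qquad (D^{-1})_{il}=d_id_{n-l}/d_n\quad(i\le l). \tag{13}$$

The entries of $D^{-1}$ are positive and its row sums are less than $1/K$. We also use (13) to define $x$ at values of $K$ where it leaves the unit cube.

**Lemma 1.** *Let $K$ be transcendental. Suppose that $x_0,\dots,x_n\in[0,1]$ has ends in $\{0,1\}$ and $(Ax)_j\in\mathbb Z$ for $0<j<n$. If one interior point is $0$ or $1$, then all the interior points are $0$.*

*Proof.* By (13) that point is a rational function of $K$ over $\mathbb Q$ which vanishes at infinity. By transcendence it is constant, hence identically zero. Its derivative $-(D^{-1}x)_j$ then vanishes. Positivity forces $x=0$. ∎

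Call a contact *trivial* if $x_j=0$ and both its neighbours are contacts. For transcendental $K$, Lemma 1 shows that $w_j\in\mathbb Z$ exactly at the trivial contacts. The origin is then the only periodic ray with a contact.

A word $k_1\dots k_n$ is *admissible* if $k_j=(Ax)_j$ for some $x_0,\dots,x_{n+1}\in[0,1]$. Subwords and reversals of admissible words are admissible. Put $u(k)=\sum_j\lambda^{-j}k_j$.

**Lemma 2.** *Given a transcendental $K_0>0$ and $\epsilon>0$, there are an open interval $J\ni K_0$ and a constant $C$ with the following property. Let $\mathcal W_n$ be the set of words of length $n$ that are admissible somewhere in $J$. Then for all $K\in J$, all $n$ and all intervals $I$,*

$$\#\{k\in\mathcal W_n:u(k)\in I\}\le Ce^{\epsilon n}(1+\lambda^n|I|). \tag{14}$$

*Proof.* First take $K=K_0$. An orbit is determined by $(x_0,x_1)$ and the set of times at which it equals $1$. By Lemma 1 that set has at most two elements. So at most $(l+1)^2$ words of length $l$ start at any one point.

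Each word has a compact set of starting points, and there are finitely many words of length $l$. By Lebesgue's covering lemma, the same bound holds for words starting in any set of diameter at most some $\delta_l>0$.

Put $y_j=x_{j+1}-x_j/\lambda$. Then $y_j=\lambda y_{j-1}-k_j$, so a word of length $m$ has $u(k)=y_0-\lambda^{-m}y_m$. Take $m$ to be a multiple of $l$. Consider the words with $u$ in an interval of length $R\lambda^{-m}$, and choose an orbit for each.

Divide these orbits into groups in which $y_0$ varies by at most $\eta\lambda^{-m}$ and $x_0$ by at most $\eta$. The number of groups is independent of $m$. As long as two orbits of a group have the same letters, their $y_j$ differ by at most $\eta$, and their $x_j$ by at most $\eta\lambda/(\lambda-1)$.

For small $\eta$, each new block of $l$ letters therefore has at most $(l+1)^2$ possibilities. The count is at most $C(l,R)(l+1)^{2m/l}$. Choosing first $l$ and then $m$ large makes this at most $e^{\epsilon m}$.

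Now shrink $J$. Admissibility is a closed condition on $K$, so we may assume that all words of $\mathcal W_m$ are admissible at $K_0$. By continuity the bound $e^{\epsilon m}$ then holds throughout $J$ for intervals of length $R\lambda^{-m}/2$. We take $R$ at the outset so that $R/2\ge1+2\sup|u|$.

If $k\in\mathcal W_n$ has $u(k)$ in a given interval of length $\lambda^{-n}$, then each successive block of $m$ letters has its own $u$ in an interval of length $R\lambda^{-m}/2$ determined by the earlier blocks. This gives $Ce^{\epsilon n}$ words. Covering $I$ by such intervals proves (14). ∎

In particular $\#\mathcal W_n\le C(\lambda e^\epsilon)^n$. We mainly use the following consequence. For $0<\delta,\delta'\le1$ and any $t,t'$, summing over the ends and over words in $\mathcal W_{n-1}$,

$$\sum\beta_\delta(x_1-t)\,\beta_{\delta'}(x_{n-1}-t')\le Ce^{2\epsilon n}(1+\lambda^n\delta\delta'). \tag{15}$$

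To see this, split the word into a prefix of length $n_1=\min\big(n-1,\lceil\log_\lambda(1/\delta)\rceil\big)$ and a suffix. By (13),

$$x_1=x_0/\lambda+u(\text{prefix})+O(\lambda^{-n_1}),$$

and the reversed suffix controls $x_{n-1}$ in the same way. By (14), at most $Ce^{\epsilon n}(1+\lambda^n\delta\delta')$ terms have $\|x_1-t\|\le\delta$ and $\|x_{n-1}-t'\|\le\delta'$.

Now use $\beta_\delta(w)=\int_0^1\mathbf 1[\|w\|\le\delta/s]\,ds$. This multiplies $\lambda^n\delta\delta'$ by at most $\log^2(e/\delta\delta')$, and the product is at most $Cn^2(1+\lambda^n\delta\delta')$. This proves (15).

**Lemma 3.** *Let $K$ be transcendental and $\epsilon>0$. For all sufficiently small $\delta$, every arc $\gamma_0$ and every $L\ge0$,*

$$\sum_{\gamma_1,\dots,\gamma_r}\ \prod_{i=1}^r\frac{\beta_\delta(w(\gamma_{i-1},\gamma_i))}{\max(1,\lambda^{n_i}\delta)}\le Ce^{\epsilon L}. \tag{16}$$

*The sum is over all chains following $\gamma_0$, with any number of arcs, whose lengths $n_i$ add up to $L$. The constant depends only on $K$ and $\epsilon$.*

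*Proof.* Let $\mathcal M$ be the matrix indexed by arcs whose entry $(\gamma_{i-1},\gamma_i)$ is $e^{-\epsilon n_i}$ times the $i$th factor in (16). Apply (15) with $\delta'=1$ and with $\epsilon/4$ in place of $\epsilon$. It shows that the arcs of length $n$ contribute at most $Ce^{-\epsilon n/2}$ to any row sum.

A row sum of $\mathcal M^q$, for $q\ge2$, has three parts.

- Chains in which all contacts between $\gamma_1,\dots,\gamma_q$ are trivial. There are at most two, and they contribute at most $2e^{-\epsilon q}$.
- Chains with an arc longer than $n_0$. They contribute at most $C(q)e^{-\epsilon n_0/2}$.
- The remaining chains. They have a nontrivial contact between two arcs of length at most $n_0$. There are finitely many such contacts, all with $w\notin\mathbb Z$, so these chains contribute at most $C(q,n_0)\delta$.

Choose $q$, then $n_0$, then $\delta$, so that the total is at most $1/2$. The row sums of $\sum_r\mathcal M^r$ are then bounded, which gives (16). ∎

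We next follow a contact as $K$ varies, with the ends and words of its arcs fixed. If an arc exists at $K'$ and $0<K<K'$, then

$$x(K)=\sum_{m\ge0}(K'-K)^mD(K')^{-m}x(K')$$

is larger than $x(K')$ in every coordinate. So an arc exists on an interval of $K$, and its interior points decrease there.

Let $s$ be the sum of the values at the free neighbours of a contact $j$. Since $(D^{-1})_{11}\ge1/(K+2)$,

$$\partial_Kw_j\ge x_j+s/(K+2).$$

Call the contact *slow* if $x_j=0$ and $s<1/2$. In that case $\|w_j\|=s$. The values of $K$ where the contact exists and is not slow form an interval, on which $w_j$ is bounded and $\partial_Kw_j\ge1/(2K+4)$. Hence

$$\big|\{K\in J:\text{the contact exists, is not slow, and }\|w_j\|\le\eta\}\big|\le C\eta. \tag{17}$$

**Lemma 4.** *For almost every $K$ and every $\epsilon>0$,*

$$\sum_{\gamma,\gamma'}\frac1{\|w(\gamma,\gamma')\|}\le C(\lambda e^\epsilon)^{n+n'},\qquad \sum_\gamma\frac1{\|w(\gamma,\gamma)\|}\le C(\lambda e^\epsilon)^{n}. \tag{18}$$

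*The sums are over arcs of lengths $n$ and $n'$ that meet in a nontrivial contact.*

*Proof.* A nontrivial slow contact has a free neighbour. Reversing time if necessary, this is the point $x_1$ of an arc that starts at $0$, say of length $n$, and $\|w\|\ge x_1$.

We have $x_1\ge1/d_n$, since otherwise $x_j=d_jx_1$ would stay in $(0,1)$ through time $n$. So $1/x_1\le d_n\beta_{1/d_n}(x_1)$, and (15) bounds the slow terms.

Let $Z_{n,n'}(K)$ be the rest of the first sum, and take $0<p<1$. By (17),

$$\int_JZ_{n,n'}^p\,dK\le C_p\,\#\mathcal W_{n-1}\,\#\mathcal W_{n'-1}.$$

Therefore the series $\sum_{n,n'}(n+n')^{-3}Z_{n,n'}^p/(\#\mathcal W_{n-1}\#\mathcal W_{n'-1})$ converges for almost every $K\in J$. The second sum is treated in the same way.

Countably many intervals $J$ cover the positive transcendental numbers. Let $p\to1$, and let the $\epsilon$ of Lemma 2 tend to zero, along a sequence. ∎

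*Proof of Theorem 3(i).* If $N$ is bounded, use $|\operatorname{Tr}U^T|\le N$ and the bound $|G_T|\le Ce^{\epsilon T}\lambda^{T/2}$ from (14). So assume that $N$ is large enough for Lemma 3 to apply and for $c/\sqrt N\le\epsilon$.

The origin is covered by (8). Every diffractive ray has a nontrivial contact. At that contact use $\beta_\delta(w)\le\delta/\|w\|$, and sum over the one or two adjacent arcs by (18). Sum over the remaining chain by (16), using $\max(1,\lambda^n\delta)\le\lambda^n$. Bound the closing factor by $1$.

The position of the contact and the two lengths have at most $T^3$ choices. Thus

$$\sum_{\rm diffractive}\ \prod_{j\in P}\beta_\delta(w_j)\le CT^3\delta(\lambda e^\epsilon)^T.$$

Together with (7) this gives (11), after renaming $\epsilon$. ∎

*Proof of Theorem 3(ii).* Each run of free times ends in nontrivial contacts. So the only rays in (9) are those with one contact, the origin, and the unit coordinate vectors. For each of them the number $\nu(x)$ of coordinates equal to $1$ is $0$ or $1$, and $\sigma_j=(-1)^{\nu(x)}$ in (9).

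By (3) and (13), $2S(x)-\nu(x)K$ is a rational function of $K$ over $\mathbb Q$ that is bounded at infinity. Any relation $\sum_xl_x\,2S(x)\in\mathbb Z$ with integers $l_x$ therefore forces $\sum_xl_x\nu(x)=0$.

By Kronecker's theorem, along some sequence of even $N$ all the phases $e(NS(x))$ tend to $(-1)^{\nu(x)}$. The real part of $\sqrt{iN}E_T(N)$ then tends to $\frac12\sum\rho_j(x)$. A ray with one contact has $\rho_j=d_T^{-1/2}$, and (12) follows.

By (13), every word with letters between $1$ and $K$ gives an arc from $0$ to $0$. Hence $m_T\ge\lfloor K\rfloor^{T-1}$.

Finally, start the map at $x_0=0$ with $x_1\in(0,1)$. The values of $x_1$ that return to $0$ by time $T$ cut $(0,1)$ into $1+m_2+\dots+m_T$ intervals. On each of them $x_T$ is affine, has slope $d_T$, and stays in $(0,1)$. So $1+m_2+\dots+m_T\ge d_T$, which gives $\limsup m_T^{1/T}\ge\lambda$. ∎

## 4 Beyond the Log Time

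The bound (11) adds up absolute values, and its right side is of order one near $T_E$. To go further we need cancellation between rays.

**Theorem 4.** *For almost every $K>0$ and every $\epsilon>0$ there is $C$ with the following property. If $M$ is a power of two and $M^{1/2}\le\lambda^T\le M^{5/4}$, then*

$$\frac1M\sum_{\substack{M\le N<2M\\ N\ \rm even}}|E_T(N)|^2\le CM^\epsilon\big(\lambda^{-T/8}+\lambda^{T/2}M^{-5/8}\big). \tag{19}$$

*Consequently, for each $\eta>0$, the maximum of $|E_T(N)|$ over $T\le(\frac54-\eta)T_E$ tends to zero along a set of even $N$ of density one.*

The consequence follows from (11) when $\lambda^T\le M^{1/2}$. For the other $O(\log M)$ values of $T$ it follows from (19) and Chebyshev's inequality.

We use two standard facts about exponential sums.

**(a)** Let $Y\ge1$. The mean of $|\sum_kc_ke(n\theta_k)|^2$ over $\lceil Y\rceil$ consecutive integers $n$ is at most

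$$C\sum_{k,k'}|c_kc_{k'}|\,\mathbf 1[\|\theta_k-\theta_{k'}\|\le1/Y].$$

Conversely, if all $c_k=1$, the number of these close pairs is at most $C$ times the mean over $|n|\le Y$. The same statements hold for real $n$, with $|\cdot|$ in place of $\|\cdot\|$, and in several variables. They follow by comparing the interval with Fejér-type kernels.

**(b)** (The double large sieve [19].) Let $p_i$ and $q_l$ lie in a bounded interval. Suppose that each interval of length $1/(1+|\theta|)$ contains at most $\mu$ points of each family. Then the matrix $e(\theta p_iq_l)$ has squared operator norm at most $C(1+|\theta|)\mu^2$.

*Proof of Theorem 4.* Let $X$ be the largest power of two not exceeding $\min(M,\lambda^T)$. Then

$$X\le M\le4X^2,\qquad X\le\lambda^T\le3X^{5/4}. \tag{20}$$

It suffices to bound the mean square by $X^\epsilon\lambda^{T/2}X^{-5/8}$ for large $X$, whenever (20) holds.

Work in an interval $J$ from Lemma 2. Write $\preceq$ for an inequality up to a factor $CX^{C'\epsilon}$, where $C'$ depends only on a compact range of $K$ fixed beforehand. Powers of $T=O(\log X)$ are absorbed by this notation, so we may fix the position of one contact and the lengths of a bounded number of arcs.

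Put $\Delta=X^{-1/4}$ and $\delta=cX^{-1/2}$. Then $\delta\asymp\Delta^2$, and (7) holds with this $\delta$ for all $N\ge X$.

For a family of rays let $Z$ be the sum of $\prod_j\beta_\delta(w_j)$. Call the family *negligible* if $Z\preceq\lambda^TX^{-2/3}$. By (7) and (20), the square of its contribution is then $\preceq\lambda^{T/2}X^{-5/8}$. The origin is negligible, in (4) as well as in (5).

*Three or more arcs.* Fix a transcendental $K$. Let $n$ be the length of the longest arc, and $n_0\le T/3$ the length of its shorter neighbour. Reversing time if necessary, this neighbour follows the longest arc. Put $L=T-n-n_0$.

Sum over the longest arc by (15), using both of its contacts. Sum over the chain of length $L$ by (16), and over the short neighbour freely. This gives

$$Z\preceq\lambda^{n_0}(1+\lambda^n\delta^2)\,\Pi,$$

where $\Pi=1$ if $\lambda^n\delta\le1$ and $\Pi=1+\lambda^L\delta$ otherwise. In both cases $Z\preceq\lambda^{T/3}+\lambda^T\delta^2$, which is negligible.

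*Windows in $K$.* Divide $J$ into windows of length comparable to $\Delta$, and keep those containing a point where (20) holds. In one window, let $K_1$ be the centre and let $\langle\cdot\rangle$ denote the mean over $K$. Here $\lambda^T$ varies by a bounded factor. By (13), $|w(K)-w(K_1)|\le C_1\Delta$ at every contact.

Call a contact *exceptional* if $x_j=0$ and $s\le3C_1\Delta$. For given ends and words, let $\chi(K)$ indicate that the ray exists and that its contact at time $0$ is not exceptional. Then

$$\langle\chi\,\beta_\delta(w_0)\rangle\preceq\Delta\,\beta_\Delta(w_0(K_1)). \tag{21}$$

If $\|w_0(K_1)\|\ge2C_1\Delta$, this holds pointwise. Otherwise a slow contact would be exceptional, so (17) applies and gives (21).

Rays with one or two arcs and an exceptional contact at time $0$ are negligible. Indeed $\beta_\delta(w_0)\le\beta_\delta(x_1)$ there, and $x_{-1}=O(\Delta)$ if the time $-1$ is free. For one arc, (15) gives $Z\preceq1+\lambda^T\delta\Delta$. For two arcs of lengths $n\ge n'$, with the longer one starting at time $0$, it gives

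$$Z\preceq(1+\lambda^n\delta^2)(1+\lambda^{n'}\Delta).$$

Both bounds are $\preceq\lambda^TX^{-3/4}$.

*Two arcs.* For the remaining rays use (21) at time $0$. At the other contact use $\beta_\delta(w(K))\le C\beta_\Delta(w(K_1))$. Sum over the longer arc by (15) at $K_1$, noting that $\lambda^n\Delta^2$ is bounded below. Then

$$\langle Z\rangle\preceq\Delta\cdot\lambda^{n'}\cdot\lambda^n\Delta^2=\lambda^TX^{-3/4}. \tag{22}$$

*One arc.* From now on $\lambda$ and $u$ are taken at $K_1$. The ray is given by $x_0$ and a word $k\in\mathcal W_{T-1}$. By (13),

$$w_k=(K+2)x_0-\sum_l\frac{d_l+d_{T-l}}{d_T}\,v_l,\qquad 2S_k=(K+2)x_0-v\cdot D^{-1}v. \tag{23}$$

In particular $|\partial_KS_k|\le CT$.

Put $f=\lfloor\log_\lambda(1/\Delta)\rfloor$, $y=\lfloor(T-1-3f)/2\rfloor$ and $Y=\lambda^y$. Then $Y^2\asymp\lambda^T\Delta^3$ and $1\le Y\le C/\Delta$.

The amplitude $a_N$ is holomorphic in $N$ and is $O(\lambda^{-T/2})$ on discs $|N-N_1|\le N_1/4$ with $N_1\ge X$. By Cauchy's estimate we may freeze it on blocks of $\lceil Y\rceil$ consecutive even $N$. The total error is $\preceq\lambda^{T/2}Y/X$, which is within the negligible size.

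Group the rays into *classes* by fixing $x_0$, the first $f$ letters and the last $f$ letters. For $k,k'$ in one class put $\phi=w_k-w_{k'}$. By (23) and $|\partial_K\log d_l|\le l/K$, we have $|\phi|\le C\Delta$ and $|\partial_K\phi|\le CT\Delta$. So throughout the window,

$$\phi(K)=\phi(K_1)+O(T\delta).$$

Let $B$ be the value of $\beta_\Delta(w_k(K_1))$ for one member of the class. Another member changes it by only a bounded factor. Up to $O(\Delta)$, $w_k(K_1)$ equals a constant minus the values of $u$ on the first $f$ letters and on the reversed last $f$ letters. By (14), therefore,

$$\sum_{\rm classes}B\preceq1/\Delta. \tag{24}$$

We claim that the smaller of $\beta_\delta(w_k)$ and $\beta_\delta(w_{k'})$ is $\preceq B\,\beta_\delta(\phi(K_1))$. When $B$ is bounded below, this holds because the larger of $\|w_k\|$ and $\|w_{k'}\|$ is at least $|\phi|/2$. When $B$ is small, both factors are $O(B\delta/\Delta)$, while $\beta_\delta(\phi)$ is at least a constant times $\delta/\Delta$.

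Combining the claim with (21) gives

$$\langle\chi_k\chi_{k'}\beta_\delta(w_k)\beta_\delta(w_{k'})\rangle\preceq B^2\Delta\,\beta_\delta(\phi(K_1)).$$

Apply (a) on each block of $N$, with $\theta_k=2S_k$. Across the window the actions move by $O(T\Delta)=O(T/Y)$. The contribution of one class thus has mean square, over $N$ and $K$,

$$\preceq\lambda^{-T}B^2\Delta\,Q,\qquad Q=\sum_{k,k'}\beta_\delta(w_k-w_{k'})\,\mathbf 1\big[\|2S_k-2S_{k'}\|\le CT/Y\big]. \tag{25}$$

Everything in $Q$ is evaluated at $K_1$.

*Counting the pairs.* Split the unfixed letters into consecutive words $k^1,k^2,k^3$, of lengths $f$, $y$, and $y$ or $y+1$. The terms of $Q$ are nonnegative, so we may let these three words range independently over their sets $\mathcal W$. This removes the pruning of the symbolic dynamics.

By (23), (13) and $\lambda^{2f-T}=O(\delta)$,

$$w_k=-\lambda^{-f}u(k^1)+\ell_2(k^2)+\ell_3(k^3)+O(\delta),$$

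$$2S_k=S_1(k^1,k^2)+S_2(k^3)-\Lambda\,u(\overline{k^2})\,u(k^3)+O(1/Y).$$

Here $\ell_2,\ell_3,S_1,S_2$ are real functions depending on the class, the bar denotes reversal, and $\Lambda=2\lambda/(\lambda-\lambda^{-1})$. The product comes from the entries $d_id_{T-l}/d_T$ that cross the cut between $k^2$ and $k^3$.

Let $\tilde w$ and $\tilde\theta$ be these two expressions without their error terms. Let $Q_0$ count the pairs whose $\tilde w$ differ by at most $\delta$ and whose $\tilde\theta$ differ by at most $1/Y$ modulo one.

By subdivision into cells and Cauchy–Schwarz, enlarging the two tolerances by factors $R_1$ and $R_2$ multiplies this count by at most $CR_1R_2$. A dyadic decomposition of $\beta_\delta$ then gives $Q\preceq Q_0$.

By (a), $Q_0$ is at most $C$ times the mean of $|\Sigma(m,n)|^2$ over real $|m|\le1/\delta$ and integers $|n|\le Y$, where

$$\Sigma(m,n)=\sum_{k^1,k^2,k^3}e(m\tilde w+n\tilde\theta).$$

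Apply (b) to the variables $k^2$ and $k^3$. By (14) we may take $\mu\preceq Y/(1+|n|)$. Hence

$$|\Sigma(m,n)|^2\preceq\frac{Y^2}{1+|n|}\cdot Y\cdot\sum_{k^2}\Big|\sum_{k^1}e\big(-m\lambda^{-f}u(k^1)+nS_1(k^1,k^2)\big)\Big|^2.$$

By (a), the mean over $m$ of the last square is at most $C$ times the number of pairs of words $k^1$ whose values of $u$ differ by at most $\lambda^f\delta\asymp\lambda^{-f}$. By (14) this number is $\preceq\lambda^f$. Summing over $k^2$ and averaging over $n$ yields

$$Q\preceq Y^3/\Delta. \tag{26}$$

*Conclusion.* Insert (26) in (25), and add the classes by Minkowski's inequality and (24). The rays with one arc have mean square

$$\preceq\lambda^{-T}Y^3\Delta^{-2}\asymp\lambda^{T/2}X^{-5/8}.$$

This bound and (22) hold on average in every window. By Markov's inequality they hold pointwise, with a further factor $X^\epsilon$, outside a subset of $J$ of measure $O(X^{-\epsilon})$.

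Each power of two $X$ has $O(\log^2X)$ associated pairs $(M,T)$. The Borel–Cantelli lemma therefore gives the bounds for almost every $K\in J$ and all large $X$. A countable covering, as in Lemma 4, completes the proof. ∎

## 5 Summary

The absence of logarithms found in [1] at time one persists at every time and for every $K>0$. The leading error is the explicit diffractive sum (9). For almost every $K$, its worst case coefficient grows at the exponential rate $\lambda^{T/2}$. The Gutzwiller sum is then accurate for all large even $N$ up to $(1-\eta)T_E$, and for most $N$ up to $(\frac54-\eta)T_E$.

The role of chaos changes after time one. For transcendental $K$, the worst case coefficient of $N^{-1/2}$ is at least $\frac T2\big(\lfloor K\rfloor/\sqrt{K+2}\big)^{T-1}$ by (12). This grows with $K$ for every $T\ge2$.

The sets of full measure in Theorems 3 and 4 are not explicit. We do not know whether Theorem 4 holds for every $N$, and we do not claim that $5/4$ is optimal. The argument uses the piecewise linear structure of the map and does not cover the standard map.

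## Appendix

We prove Theorem 1. Put $h=1/2N$, $\Omega=(-h,1-h)^T$ and $f_k(z)=\frac12z\cdot Az-k\cdot z$. The lattice points in $\Omega$ are those of (2), and none lies on its boundary. Poisson summation with Abel means therefore gives

$$\operatorname{Tr}U^T=\lim_{r\uparrow1}\,(N/i)^{T/2}\sum_{k\in\mathbb Z^T}r^{\sum|k_j|}\int_\Omega e(Nf_k(z))\,dz. \tag{27}$$

Let $\mathcal R(k)$ be the set of rays with $(Ax)_j=k_j$ at all free times. At a contact put $g_j=w_j-k_j$. Let $\tau_j$ be the sign of $g_j$, with $\tau_j=\sigma_j$ if $g_j=0$. We claim that for almost every $z$,

$$\mathbf 1_\Omega(z)=\sum_{x\in\mathcal R(k)}\ \prod_{j\in P}\sigma_j\tau_j\,\mathbf 1[\tau_j(z_j-x_j+h)>0]. \tag{28}$$

This is a form of the decomposition in [15]. We give a proof because we need the rule for ties.

Fix $z$, and set $\theta_j^{+}=\mathbf 1[z_j>-h]$ and $\theta_j^{-}=\mathbf 1[z_j>1-h]$. Consider the auxiliary cube $[\eta,1-\eta]^T$, and allow $k$ to be real. Each face $\Phi$, including the cube itself, has a set $P$ of pinned coordinates, with $\sigma_j=1$ at lower walls and $\sigma_j=-1$ at upper walls.

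Let $x^\Phi$ minimize $f_k$ on the affine hull of $\Phi$, and put $g_j=\partial_jf_k(x^\Phi)$ for $j\in P$. Define

$$R(k)=\sum_\Phi\mathbf 1[x^\Phi\in\operatorname{relint}\Phi]\prod_{j\in P}\sigma_j\big(\theta_j^{\sigma_j}-\mathbf 1[g_j<0]\big).$$

For each face, the unpinned $x_j^\Phi$ and the $g_j$ together are affine coordinates on $k$-space. So $R$ is locally constant off finitely many hyperplanes. At a generic point of one of them, each face has at most one coordinate at a critical value.

The terms that can jump there come in pairs $\Phi,\Phi'$, where $\Phi'$ pins one more coordinate $j$. At such a point $x^\Phi=x^{\Phi'}$, so the other factors of the two terms agree. By convexity, $x^\Phi_j$ lies on the inner side of the wall exactly when $\sigma_jg_j<0$ for $\Phi'$. The two $j$th factors thus add up to

$$\mathbf 1[\sigma_jg_j<0]+\sigma_j\big(\theta_j^{\sigma_j}-\mathbf 1[g_j<0]\big).$$

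This does not depend on the sign of $g_j$. Hence $R$ is constant off the hyperplanes.

When all the $k_j$ are very negative, only vertices contribute and all $g_j>0$. The constant is therefore $\prod_j(\theta_j^+-\theta_j^-)=\mathbf 1_\Omega(z)$.

Now take $k\in\mathbb Z^T$ and let $\eta\downarrow0$. We have $x^\Phi(\eta)=x^\Phi(0)+\eta\psi$, where $\psi_j=\sigma_j$ on $P$ and $(A\psi)_j=0$ elsewhere. The maximum principle gives $|\psi_j|<1$ off $P$, and so $\sigma_j(A\psi)_j\ge K$ on $P$.

Consequently, for small $\eta>0$ the point $k$ lies on none of the hyperplanes. An unpinned coordinate equal to $0$ or $1$ at $\eta=0$ falls outside the auxiliary cube, and a vanishing $g_j$ acquires the sign $\sigma_j$. The identity $R(k)=\mathbf 1_\Omega(z)$ is then (28).

Next multiply (28) by $(\nu/i)^{T/2}e(\nu f_k(z))$ and integrate, keeping $h$ fixed. For $\nu$ on the positive imaginary axis all the integrals converge absolutely. In the term belonging to $x$ use

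$$f_k(z)=f_k(x)+\sum_{j\in P}g_j(z_j-x_j)+\tfrac12(z-x)\cdot A(z-x),$$

and substitute $z_j=x_j-h+(i/\nu)^{1/2}\xi_j$ in every coordinate.

The quadratic term in $\xi$ becomes $-\pi\xi\cdot A\xi$, independently of $\nu$. Both sides therefore continue analytically to $\nu=N$. There $e(Nf_k(x))=e(NS(x))$, and

$$(N/i)^{T/2}\int_\Omega e(Nf_k)\,dz=\sum_{x\in\mathcal R(k)}e(NS(x))\int_{\mathbb R^T}e^{-\pi(\xi-b)\cdot A(\xi-b)}\prod_{j\in P}\sigma_j\tau_j\,\mathbf 1[\tau_j\xi_j>0]\,e^{g_j(\alpha\xi_j-i\pi)}\,d\xi.$$

Insert this in (27) and sum first over the $k_j$ at the contacts of a fixed ray. The number $g_j$ runs through $t_j+\mathbb Z$. By our convention for ties, $\tau_j=1$ exactly when $g_j=t_j+n$ with $n\ge0$. The sums are therefore the Abel means of the series (6).

Apart from a bounded number of initial terms, each is a geometric series with ratio $-re^{-s+is}$, where $s=\pi\sqrt{2N}|\xi_j|$. Since $|1+re^{-s+is}|\ge3/4$, these sums are bounded uniformly in $r$ and $\xi_j$. Dominated convergence gives (5). ∎
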